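\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Decay and zeros of solutions to the ZK equation]{On the decay and the zeros of solutions to the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $L^2$ solutions of the equation
\[
\partial_tu+\partial_x\Delta u+u\partial_xu=0
\]
in dimensions two and three. If the initial datum decays like $e^{-\epsilon|z|^{1/2}}$ in a cone of half-angle larger than $30^\circ$ around the positive $x$ axis, then the solution is real analytic in the whole space at every later time. The exponent and the angle are optimal. We also determine exactly which regular rates of decay at one time prevent a nonzero solution from vanishing on a set of positive measure at a later time. In particular, a nonzero solution with compact support at one time is different from zero almost everywhere at every other time.
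\end{abstract}
\maketitle

\section{Introduction}

We study real solutions of the Zakharov-Kuznetsov equation
\begin{equation}\label{ZK}
\partial_tu+\partial_x\Delta u+u\partial_xu=0,\qquad z=(x,y)\in\R\times\R^{n-1},\quad n=2,3.
\end{equation}
It models ion-acoustic waves in a magnetized plasma \cite{ZK}, and for $n=1$ it is the Korteweg-de Vries (KdV) equation.

Our aim is to find out how much a nonzero solution can decay at one time if it vanishes on a set of positive measure at a later time. We use the following facts about the Cauchy problem (\cite{F}, \cite{Ki} for $n=2$, and \cite{MP}, \cite{HK} for $n=3$). Data in $H^\infty$ give unique solutions in $C(\R;H^\infty)$. The resulting flow extends to a continuous group on $L^2(\R^n)$ which preserves the norm. By a \emph{solution} we mean a trajectory of this group. The usual $L^2$ estimate for differences shows that this includes every solution in $C([0,1];H^4)$.

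For the KdV equation, Saut and Scheurer \cite{SS} proved unique continuation from open subsets of space-time. Zhang \cite{Zh}, and Kenig, Ponce and Vega \cite{KPV} for general nonlinearities, obtained it from support in a half-line at two times. Following Bourgain's method \cite{B}, Panthee \cite{P} showed that a smooth solution of \eqref{ZK} in the plane is zero if it is supported in a fixed square during an interval of time. Bustamante, Isaza and Mej\'{\i}a reduced the interval to its endpoints.

\begin{Theorem}[\cite{BIM1}]\label{BIM}
Let $n=2$. A solution of \eqref{ZK} in $C([0,1];H^4)\cap C^1([0,1];L^2)$ for which $u(0)$ and $u(1)$ have compact support is identically zero.
\end{Theorem}

Later work, modelled on \cite{EKPV}, replaced compact support by decay like $e^{-a|z|^{3/2}}$ at both times and treated differences of solutions; see \cite{BIM2}, \cite{CFL} and, for $n=3$, \cite{BJM}. These results impose a condition at spatial infinity at each of the two times. We impose a much weaker decay at the first time, in a cone only, and a purely local condition at the second time.

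We measure decay with a sequence $M_k=k!\,m_k$, $k\ge0$, which we call \emph{admissible} if, for some constant $C$,
\[
1=m_0\le m_1,\qquad m_k^2\le m_{k-1}m_{k+1},\qquad m_{k+1}\le C^{k+1}m_k .
\]
Then $m_k$ is nondecreasing, and
\begin{equation}\label{Mprop}
m_jm_k\le m_{j+k},\qquad M_{k+j}\le C_j^{\,k+1}M_k .
\end{equation}
We say that $f\in L^2(\R^n)$ has \emph{$M$-decay in} a set $\Gamma$ if, for some $C$,
\[
\bigl\|\,|z|^{k/2}f\bigr\|_{L^2(\Gamma)}\le C^{k+1}M_k\qquad\text{for all }k\ge0 .
\]
The relevant sets are the cones $\Gamma_\kappa:=\{x>\kappa|y|\}$, $\kappa>0$. The half-angle of $\Gamma_\kappa$ exceeds $30^\circ$ exactly when $\kappa<\sqrt3$. Our main result is the following.

\begin{Theorem}\label{main}
Let $M$ be admissible, $0<\kappa<\sqrt3$ and $T>0$.

(i) Suppose that $\sum_kM_k/M_{k+1}=\infty$. Let $u_1,u_2$ be solutions of \eqref{ZK} such that $u_1(0)$ and $u_2(0)$ have $M$-decay in $\Gamma_\kappa$. If $u_1(T)-u_2(T)$ vanishes on a set of positive measure, or to infinite order at one point, then $u_1\equiv u_2$.

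(ii) Suppose that $\sum_kM_k/M_{k+1}<\infty$. Then there is a nonzero solution $u$ of \eqref{ZK} such that $u(0)$ has $M$-decay in $\R^n$ and $u(T)\in C_c^\infty(\R^n)$.
\end{Theorem}

This is a nonlinear counterpart of Ingham's theorem on the decay of Fourier transforms of compactly supported functions \cite{I}. To read it in terms of weights, put $\Theta(r):=\sup_kr^k/M_k$. Then $M$-decay in $\Gamma$ means that $\Theta(\epsilon|z|^{1/2})f\in L^2(\Gamma)$ for some $\epsilon>0$. For $m_k=\prod_{j=1}^k\log^\sigma(j+e)$, $\sigma\ge0$, the function $\log\Theta(r)$ is comparable to $r/\log^\sigma r$ for large $r$, and the condition becomes
\begin{equation}\label{example}
\exp\Bigl(\frac{\epsilon|z|^{1/2}}{\log^\sigma(e+|z|)}\Bigr)f\in L^2(\Gamma)\qquad\text{for some }\epsilon>0 .
\end{equation}
Thus \eqref{example} gives uniqueness if $\sigma\le1$, and does not if $\sigma>1$. As a special case, Theorem \ref{BIM} takes a much stronger form.

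\begin{corollary}\label{cor}
Let $u$ be a nonzero solution of \eqref{ZK}. Suppose that $u(0)$ vanishes in the half-space $\{x>R\}$, or only in a translate of $\Gamma_\kappa$ with $\kappa<\sqrt3$. Then for every $t>0$ the function $u(t)$ is real analytic in $\R^n$ and its zero set has measure zero. If $u(0)$ has compact support, this holds for every $t\ne0$.
\end{corollary}

In Theorem \ref{main}(i) each datum has to decay, and not only their difference. For this reason the results of \cite{BIM2}, \cite{CFL} and \cite{BJM} are not contained in it.

The proof rests on an exact exchange between decay and regularity. The linear equation has the dispersion relation $\omega(\xi)=\xi_1|\xi|^2$. A wave of frequency $\xi$ which reaches the origin at time $t$ starts from the point $t\nabla\omega(\xi)$. This point lies in $\overline{\Gamma_{\sqrt3}}$, at a distance comparable to $t|\xi|^2$. Hence each factor $|z|^{1/2}$ in the cone should be worth one derivative. We prove that this is so for the nonlinear equation, with control of the constants at all orders.

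A smooth function $f$ is said to be \emph{of class $M$} if for each compact set there is a $C$ such that $|\partial^\alpha f|\le C^{|\alpha|+1}M_{|\alpha|}$ on that set for all $\alpha$.

\begin{Theorem}\label{smoothing}
Let $M$ be admissible and $0<\kappa<\sqrt3$. If $u$ is a solution of \eqref{ZK} and $u(0)$ has $M$-decay in $\Gamma_\kappa$, then $u(t)$ is of class $M$ in $\R^n$ for every $t>0$. In particular, $u(t)$ is real analytic if $e^{\epsilon|z|^{1/2}}u(0)\in L^2(\Gamma_\kappa)$ for some $\epsilon>0$.
\end{Theorem}

The next theorem is a converse. Together with Theorem \ref{smoothing}, it shows that a compactly supported $u(T)$, $T>0$, is of class $M$ if and only if $u(0)$ has $M$-decay.

\begin{Theorem}\label{decay}
Let $M$ be admissible. If a solution $u$ of \eqref{ZK} is compactly supported and of class $M$ at one time, then $u(t)$ has $M$-decay in $\R^n$ for every $t$.
\end{Theorem}

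The cone in Theorem \ref{smoothing} cannot be narrowed below $30^\circ$.

\begin{Theorem}\label{aperture}
If $\kappa>\sqrt3$, there is a solution of \eqref{ZK} such that $u(0)=0$ in $\Gamma_\kappa$ and $u(1)\notin C^\infty(\R^n)$.
\end{Theorem}

We do not know whether Theorem \ref{main}(i) itself fails when $\kappa\ge\sqrt3$. For the linear equation in the plane it does. Indeed, let $f$ and $g$ solve $\partial_tv+4\partial_s^3v=0$, with nonzero $f(0),g(1)\in C_c^\infty(-1,0)$. Then $f(t,x+\sqrt3y)\,g(t,x-\sqrt3y)$ is a linear solution which vanishes in $\Gamma_{\sqrt3}$ at $t=0$ and in a half-plane at $t=1$.

That decay to the right produces $C^\infty$ regularity goes back to Kato \cite{Ka} and to Craig, Kappeler and Strauss \cite{CKS}, and we use their device of trading one weight for one derivative. Results of this kind in several dimensions are due to Levandosky \cite{Le} and to Mendez and Ria\~no \cite{MR}. The positivity of Kato's identity in oblique directions was exploited by C\^ote, Mu\~noz, Pilod and Simpson \cite{CMPS}. The closest predecessor of Theorem \ref{smoothing} is the theorem of Tarama \cite{T}, who obtained analyticity for KdV from decay like $e^{-\epsilon x^{1/2}}$ by inverse scattering. That method is not available for \eqref{ZK}. The analytic smoothing results of \cite{dBHK} and \cite{KO} assume regularity of the datum under powers of $x\partial_x$, while we assume no regularity. Our induction with majorants is in the tradition of Friedman \cite{Fr}. Theorem \ref{aperture} uses the focusing of short waves, as in dispersive blow-up \cite{LPD}.

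Section 2 contains weighted estimates of finite order. In Section 3 we extend them to all orders and obtain Theorem \ref{smoothing}. Theorems \ref{decay} and \ref{aperture} are proved in Sections 4 and 5, and the main theorem and its corollary in Section 6.

We write $\langle z\rangle=(1+|z|^2)^{1/2}$, and $C$ stands for constants whose value may vary. Integrals without limits are over $\R^n$. The norms of $L^2([0,1]\times\R^n)$ and $L^\infty([0,1];L^2(\R^n))$ are denoted by $\|\cdot\|$ and $\|\cdot\|_*$. In any norm, $\|wD^ku\|$ means $\max_{|\alpha|=k}\|w\,\partial^\alpha u\|$, with derivatives in $z$ only.

\section{A priori estimates}

If $\partial_tv+\partial_x\Delta v=f$, integration by parts gives Kato's identity
\begin{equation}\label{kato}
\begin{split}
\frac d{dt}\int\phi v^2={}&\int(\partial_t\phi+\partial_x\Delta\phi)v^2+2\int\phi vf\\
&-\int\bigl(\partial_x\phi\,|\nabla v|^2+2\partial_xv\,\nabla\phi\cdot\nabla v\bigr).
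\end{split}
\end{equation}
Apply it to the derivatives of an $H^\infty$ solution, with the bounded weights $\langle z\rangle^a\langle\epsilon z\rangle^{-a}$. Gronwall's lemma and induction on $a$ show that a datum in the Schwartz class gives a solution in the Schwartz class, locally uniformly in time. In this section $u$ is such a solution and $t\in[0,1]$, so all the integrals below are finite.

Fix $0<\kappa<\sqrt3$ and define
\[
h:=x-\kappa\langle y\rangle,\qquad\rho:=\frac1{1+e^{-h}},\qquad p:=1+\log(1+e^h),\qquad\delta:=t\rho .
\]
We have $\partial_xh=1$ and $|\nabla_yh|\le\kappa$. Therefore, with $c_0:=1-\kappa/\sqrt3>0$,
\[
|\xi|^2+2\xi_1\nabla h\cdot\xi\ge3\xi_1^2+|\xi'|^2-2\kappa|\xi_1||\xi'|\ge c_0|\xi|^2,\qquad\xi=(\xi_1,\xi').
\]
If $\phi$ is a function of $t$ and $h$, and $W:=\partial_x\phi\ge0$, then $\nabla\phi=W\nabla h$ and \eqref{kato} gives
\begin{equation}\label{kato2}
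\frac d{dt}\int\phi v^2+c_0\int W|\nabla v|^2\le\int(\partial_t\phi+\Delta W)v^2+2\int\phi vf .
\end{equation}

With primes denoting derivatives in $h$,
\[
0<\rho<1\le p\le2+h_+,\qquad p'=\rho,\qquad\rho'=\rho(1-\rho),\qquad p-1\le p\rho .
\]
For $a\ge0$ and $b\ge1$ let $\psi:=\rho^bp^a$, and let $\Phi$ be the primitive of $\psi$ in $h$ which vanishes at $-\infty$. Since $\psi'/\psi=b(1-\rho)+a\rho/p$,
\begin{equation}\label{dpsi}
|\nabla^i\psi|\le C\,(b+a/p)^i\,\psi,\qquad i=1,2,
\end{equation}
with $C=C(\kappa)$. From $\psi'\le(a+b)\psi$ and $\Phi\le\rho^{b-1}(p^{a+1}-1)/(a+1)$ we obtain
\begin{equation}\label{Phi}
\frac\psi{a+b}\le\Phi\le\min\Bigl\{p\psi,\ \frac{p\psi}{(a+1)\rho}\Bigr\}.
\end{equation}

We tile $\R^n$ by unit cubes $K$. On each cube the maximum of $\rho$, and that of $p$, is at most a fixed multiple of the minimum. Since $n\le3$, the Gagliardo-Nirenberg inequality gives
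\begin{equation}\label{GN}
\|g\|_{L^4}\le\eta\|\nabla g\|_{L^2}+C\eta^{-3}\|g\|_{L^2},\qquad0<\eta\le1,
\end{equation}
both on $K$ and on $\R^n$.

The first lemma is a linear estimate. We will need its dependence on $a$ and $b$.

\begin{lemma}\label{linear}
Let $\partial_tv+\partial_x\Delta v+\partial_xF=0$, with $v$ and $F$ in the Schwartz class uniformly in $t$. Let $a\ge0$, $b\ge1$ and $w:=\delta^{b/2}p^{a/2}$. Then, with $C=C(\kappa)$,
\begin{multline*}
\|w\nabla v\|+(a+b)^{-1/2}\|wv\|_*\\
\le C\Bigl(\sqrt{\tfrac b{a+1}}\,\bigl\|(p/\delta)^{1/2}wv\bigr\|+\bigl\|(b+a/p)wv\bigr\|+\|pwF\|\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Take $\phi=t^b\Phi$ in \eqref{kato2}, so that $W=w^2$ and $\phi=0$ at $t=0$. By \eqref{dpsi} and \eqref{Phi},
\[
\frac W{a+b}\le\phi\le pW,\qquad\partial_t\phi\le\frac b{a+1}\,\frac p\delta\,W,\qquad|\Delta W|\le C(b+a/p)^2W .
\]
The source term equals
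\[
2\int F(\phi\,\partial_xv+Wv)\le\frac{c_0}2\int W|\nabla v|^2+\int Wv^2+C\int p^2WF^2 .
\]
Integration in time gives the result.
\end{proof}

From now on we suppose that, for some $B_0\ge1$,
\begin{equation}\label{H}
\int p^a\,u(0)^2\le B_0^{2a+2}M_a^2,\qquad a=0,1,2,\dots
\end{equation}
In the rest of this section the constants depend only on $\kappa$, $M$, $B_0$ and, when it appears, on the order $k$. They do not depend on $a$ or on any norm of the derivatives of $u(0)$.

\begin{lemma}\label{moments}
We have $\|p^{a/2}u\|_*\le C^{a+1}M_a$ for all $a\ge0$, and $\|\rho^{1/2}p^{3/2}\nabla u\|\le C$.
\end{lemma}

\begin{proof}
Let $I_a(t):=\int p^au^2$. The quantity $I_0$ is conserved. For $a\ge1$ take $\phi=p^a$ in \eqref{kato2}, so that $W=a\rho p^{a-1}$. The nonlinear term is $\frac23\int Wu^3$. By \eqref{GN} and \eqref{dpsi},
\[
\int W|u|^3\le\|u\|_{L^2}\|W^{1/2}u\|_{L^4}^2\le\frac{c_0}2\int W|\nabla u|^2+C\int(1+a/p)^2Wu^2 .
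\]
Hence
\begin{equation}\label{Ia}
I_a'+\frac{c_0}2\int W|\nabla u|^2\le C\bigl(aI_{a-1}+a^3I_{(a-3)_+}\bigr).
\end{equation}
Suppose that $I_j\le B^{2j+2}M_j^2$ on $[0,1]$ for $j<a$, where $B\ge 2B_0$. Since $M_j\ge jM_{j-1}$, the right side of \eqref{Ia} is at most $CB^{2a}M_a^2$. Thus
\[
I_a\le(B_0^{2a+2}+CB^{2a})M_a^2\le B^{2a+2}M_a^2,
\]
provided that $B^2\ge2C$. This proves the first assertion by induction. The second follows by integrating \eqref{Ia} with $a=4$.
\end{proof}

To gain the first derivative from $L^2$ data we use a localized energy.

\begin{lemma}\label{energy}
We have $\|\delta^{1/2}p\,\nabla u\|_*\le C$.
\end{lemma}

\begin{proof}
Let $\Phi$ correspond to $\psi=\rho p^2$. Put $\phi=t\Phi$, $W=t\psi$ and
\[
\mathcal E(t):=\int\phi\Bigl(|\nabla u|^2-\frac13u^3\Bigr).
\]
Apply \eqref{kato2} to the components of $\nabla u$, and use the equation to differentiate $\int\phi u^3$. With $g=u^2/2$, the terms produced by the nonlinearity and by $\partial_t(u^3)$ add up to
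\begin{align*}
\mathcal R&:=-2\int\phi\,\nabla u\cdot\nabla\partial_xg+2\int\phi\,g\,\partial_x(\Delta u+g)\\
&=\int W\Bigl(-u^2\Delta u+2u\,\partial_xu\,\nabla h\cdot\nabla u-\frac14u^4\Bigr).
\end{align*}
We obtain
\[
\mathcal E'+c_0\int W|\nabla^2u|^2\le\int\Phi\Bigl(|\nabla u|^2+\frac13|u|^3\Bigr)+C\int W|\nabla u|^2+\mathcal R .
\]
The embeddings of $H^2(K)$ in $L^\infty(K)$ and in $W^{1,4}(K)$ are compact. So, for every $\epsilon>0$,
\begin{align*}
\int_K\bigl(u^2|\Delta u|+|u||\nabla u|^2\bigr)&\le\|u\|_{L^2}\bigl(\|u\|_{L^\infty(K)}\|\Delta u\|_{L^2(K)}+\|\nabla u\|_{L^4(K)}^2\bigr)\\
&\le\epsilon\|\nabla^2u\|_{L^2(K)}^2+C_\epsilon\|u\|_{H^1(K)}^2 .
\end{align*}
Summing over the cubes with the weight $W$, we get
\[
\mathcal R\le c_0\int W|\nabla^2u|^2+C\int W(u^2+|\nabla u|^2).
\]
As in Lemma \ref{moments}, $\int\Phi|u|^3\le\int\Phi|\nabla u|^2+C\int\Phi u^2$. Since $\Phi\le\rho p^3$, it follows that
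\[
\mathcal E'\le C\int\rho p^3(u^2+|\nabla u|^2),\qquad\mathcal E\ge\frac23\int\phi|\nabla u|^2-C\int p^3u^2 .
\]
We conclude from $\mathcal E(0)=0$, Lemma \ref{moments} and $\phi\ge\delta p^2/3$.
\end{proof}

\begin{lemma}\label{finite}
For each $k\ge1$ there is a $C_k$ such that, for all $a\ge0$,
\[
\|\delta^{2k}p^{a/2}D^ku\|+\|\delta^{2k}p^{a/2}D^{k-1}u\|_*\le C_k^{a+1}M_a .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{moments}, the bound for the first term holds when $k=0$. Suppose that it holds for the orders $0,\dots,k$ and all $a$. We apply Lemma \ref{linear} with
\[
v=\partial^\alpha u,\qquad F=\tfrac12\partial^\alpha(u^2),\qquad|\alpha|=k,\qquad w=\delta^{2k+2}p^{a/2}.
\]
By the induction hypothesis and \eqref{Mprop}, the first two terms on its right side are at most
\[
C(a+1)\|\delta^{2k}p^{(a+1)/2}D^ku\|\le C^{a+1}M_a .
\]

For the third term, fix $t>0$ and a cube $K$, and let $\delta_K$ be the value of $\delta$ at its center. Lemmas \ref{moments} and \ref{energy} give $\|pu\|_{L^4(K)}\le C\delta_K^{-1/2}$. Leibniz's rule and interpolation between $L^4(K)$ and $W^{k,4}(K)$ give
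\[
\|F\|_{L^2(K)}\le C\|u\|_{L^4(K)}\|u\|_{W^{k,4}(K)}.
\]
Using \eqref{GN} with $\eta=\epsilon\delta_K^{1/2}$, $0<\epsilon\le1$, we find
\[
\|pF\|_{L^2(K)}\le C\bigl(\epsilon\|D^{k+1}u\|_{L^2(K)}+\epsilon^{-3}\delta_K^{-2}\|u\|_{H^k(K)}\bigr).
\]
The weight $w$ varies by a factor at most $C^{a+1}$ on each cube. Summing the squares over $K$ and integrating in $t$,
\[
\|pwF\|\le C^{a+1}\Bigl(\epsilon\|wD^{k+1}u\|+\epsilon^{-3}\sum_{j\le k}\|\delta^{2j}p^{a/2}D^ju\|\Bigr).
\]
Take $\epsilon=C_1^{-a-1}$ with $C_1$ large. After taking the maximum over $\alpha$, the first term is absorbed by the left side of Lemma \ref{linear}. The second is at most $C^{a+1}M_a$. This gives both bounds at order $k+1$.
\end{proof}

\section{Estimates of Denjoy-Carleman type (Proof of Theorem \ref{smoothing})}

Let $u$ still be a Schwartz solution satisfying \eqref{H}. For integers $a,\ell\ge0$ define
\begin{align*}
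w_{a,\ell}&:=\delta^{6(\ell+1)}p^{1+a/2},\\
X_{a,\ell}&:=\|w_{a,\ell}D^{\ell+3}u\|+(a+\ell+1)^{-1/2}\|w_{a,\ell}D^{\ell+2}u\|_*,\\
Z_\ell&:=\|w_{0,\ell}D^\ell u\|_{L^\infty([0,1]\times\R^n)},\\
\mu_{a,\ell}&:=(\ell+1)^{-3}\sqrt{a!\,\ell!\,(a+\ell)!}\;m_{a+\ell}.
\end{align*}
The powers of $\delta$ allow the regularity to deteriorate as $t\to0$ and far from the cone, where $u$ is not assumed to decay. The exponents are chosen so that
\begin{equation}\label{product}
p\,w_{a,\ell+1}=w_{0,j}\,w_{a,\ell-j},\qquad0\le j\le\ell .
\end{equation}
This identity lets us share the weight between the two factors of the nonlinearity without loss.

\begin{lemma}\label{allorders}
There are constants $A,B,L\ge1$, depending only on $\kappa$, $M$ and $B_0$, and a constant $C=C(\kappa)$, such that for all $a,\ell\ge0$
\begin{equation}\label{ansatz}
X_{a,\ell}\le LB^aA^\ell\mu_{a,\ell}
\end{equation}
and
\begin{equation}\label{Z}
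Z_\ell\le CLA^\ell M_\ell .
\end{equation}
\end{lemma}

\begin{proof}
For $\ell\le3$ we have $\mu_{a,\ell}\ge M_a/64$, and $6(\ell+1)\ge2(\ell+3)$. So Lemma \ref{finite} and \eqref{Mprop} allow us to fix $B$ and $L$ such that \eqref{ansatz} holds for $\ell\le3$, all $a$, and any $A\ge1$. By the same lemma and the embedding $H^2\subset L^\infty$, we may also require that $Z_0,Z_1\le L$. In the rest of the proof $C$ depends only on $\kappa$.

Suppose that $\ell\ge3$ and that \eqref{ansatz} holds for all $a$ whenever the second index is at most $\ell$.

We first deduce \eqref{Z} for the indices $2\le j\le\ell$. By Sobolev's embedding and \eqref{dpsi},
\[
Z_j\le C(j+1)^2\sum_{i=0}^2\|w_{0,j}D^{j+i}u\|_*\le C(j+1)^{5/2}\sum_{i=0}^2X_{0,j+i-2}.
\]
Since $\mu_{0,j}=(j+1)^{-3}M_j$, this is at most $CLA^jM_j$.

Next we apply Lemma \ref{linear} with $v=\partial^\alpha u$, $|\alpha|=\ell+3$, $F=\frac12\partial^\alpha(u^2)$ and $w=w_{a,\ell+1}$. The parameters of that lemma are then $a+2$ and $b=12(\ell+2)$. Observe that
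\[
(p/\delta)^{1/2}w_{a,\ell+1}\le w_{a+1,\ell},\qquad w_{a,\ell+1}\le w_{a,\ell},\qquad p^{-1}w_{a,\ell+1}\le w_{a-1,\ell},
\]
the last inequality being used only for $a\ge1$. We obtain
\begin{equation}\label{rec}
X_{a,\ell+1}\le C\Bigl(\sqrt{\tfrac{\ell+1}{a+1}}\,X_{a+1,\ell}+(\ell+1)X_{a,\ell}+aX_{a-1,\ell}+\mathcal N\Bigr),
\end{equation}
where $\mathcal N:=\|p\,w_{a,\ell+1}D^{\ell+3}(u^2)\|$ and the third term is absent if $a=0$. Directly from the definition of $\mu$,
\begin{equation}\label{mu}
\sqrt{\tfrac{\ell+1}{a+1}}\,\mu_{a+1,\ell}\le8\mu_{a,\ell+1},\qquad(\ell+1)\mu_{a,\ell}\le8\mu_{a,\ell+1},\qquad a\mu_{a-1,\ell}\le\mu_{a,\ell}.
\end{equation}
Hence the three linear terms in \eqref{rec} contribute at most $CB\cdot LB^aA^\ell\mu_{a,\ell+1}$.

To estimate $\mathcal N$ we use Leibniz's rule, the identity $\sum_{|\beta|=j}\binom\alpha\beta=\binom{|\alpha|}j$ and \eqref{product}. We place the factor with fewer derivatives in $L^\infty$:
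\[
\mathcal N\le2\sum_{0\le j\le(\ell+3)/2}\binom{\ell+3}jZ_jX_{a,\ell-j}
\le CL^2B^aA^\ell\sum_{0\le j\le(\ell+3)/2}\binom{\ell+3}jM_j\,\mu_{a,\ell-j}.
\]
In these sums $j\le\ell$ and $\ell-j+1\ge(\ell+1)/4$, because $\ell\ge3$. Consequently
\[
\binom{\ell+3}j\,j!\le C\frac{\ell!}{(\ell-j)!}\le C\Bigl(\frac{\ell!}{(\ell-j)!}\,\frac{(a+\ell)!}{(a+\ell-j)!}\Bigr)^{1/2}.
\]
Together with $m_jm_{a+\ell-j}\le m_{a+\ell}$, this shows that $\binom{\ell+3}jM_j\,\mu_{a,\ell-j}\le C\mu_{a,\ell}$. There are at most $\ell+1$ terms, so \eqref{mu} gives
\[
\mathcal N\le CL\cdot LB^aA^\ell\mu_{a,\ell+1}.
\]
Altogether,
\[
X_{a,\ell+1}\le C(B+L)\,LB^aA^\ell\mu_{a,\ell+1}.
\]
The choice $A=C(B+L)$ closes the induction, and \eqref{Z} follows for all indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smoothing}]
The equation, the cone and the notion of $M$-decay are invariant under the scaling $u\mapsto\lambda^2u(\lambda^3t,\lambda z)$. It is therefore enough to consider $t=1$.

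We have $\{h>0\}\subset\Gamma_\kappa$, $h\le|z|$ and $p\le3\max(1,h)$. So $u(0)$ satisfies \eqref{H} for some $B_0$. Mollify $u(0)$ with kernels supported in the unit ball, and multiply by cutoff functions. This produces data $f_j\in C_c^\infty$ which converge to $u(0)$ in $L^2$. Since $p(z)\le Cp(z')$ for $|z-z'|\le1$, they all satisfy \eqref{H} with one larger $B_0$.

By \eqref{Z}, the corresponding solutions satisfy
\[
|\partial^\alpha u_j(1,z)|\le CL\,A^{|\alpha|}\rho(z)^{-6(|\alpha|+1)}M_{|\alpha|},
\]
with constants independent of $j$ and $\alpha$. Since $u_j(1)\to u(1)$ in $L^2$, the function $u(1)$ is smooth and obeys the same bounds. As $\rho$ is positive and continuous, $u(1)$ is of class $M$. The last assertion is the case $M_k=k!$.
\end{proof}

\section{Decay of solutions with compactly supported data (Proof of Theorem \ref{decay})}

\begin{proof}
By time translation and the symmetry $(t,z)\mapsto(-t,-z)$, we may suppose that $u(0)$ is compactly supported and of class $M$, and consider $0\le t\le T$. The solution is in the Schwartz class. Put
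\[
E_N(t):=\max_{a+|\alpha|\le N}\|\langle z\rangle^{a/2}\partial^\alpha u(t)\|_{L^2}.
\]
Then $E_N(0)\le C^{N+1}M_N$, and it suffices to prove a bound of the same form on $[0,T]$.

Let $N\ge9$, $a+|\alpha|\le N$, $v=\partial^\alpha u$ and $\phi=\langle z\rangle^a$. We use \eqref{kato} with
\[
f=-u\,\partial_xv-[\partial^\alpha,u]\partial_xu .
\]
We have $|\nabla\phi|\le a\langle z\rangle^{a-1}$ and $|\nabla^3\phi|\le Ca^3\langle z\rangle^{a-3}$. The term $-u\,\partial_xv$ contributes $\int\partial_x(u\phi)v^2$. In the commutator, each product consists of two derivatives of $u$, of orders $i$ and $|\alpha|+1-i$, with $1\le i\le(|\alpha|+1)/2$. For given $i$, the coefficients add up to at most $2\binom{N+1}i$. Since $\|D^iu\|_{L^\infty}\le CE_{i+2}$, we obtain
\begin{equation}\label{EN}
\begin{split}
\frac d{dt}\int\phi v^2\le{}&CN(1+E_3)E_N^2+CN^3E_{N-3}^2\\
&+CE_N\sum_{1\le i\le(N+1)/2}\binom{N+1}iE_{i+2}E_{N+1-i}.
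\end{split}
\end{equation}
Here and below $C$ depends only on $n$.

Let $L:=1+\sup_{[0,T]}E_8$, and define
\[
G_N(t):=L\,(Ae^{\Lambda t})^{N-4}M_{N-4}\quad(N\ge4),\qquad G_N:=L\quad(N\le4).
\]
By \eqref{Mprop} we can fix $A\ge1$ so that $E_N(0)\le\frac12G_N(0)$ for all $N\ge9$. We claim that $E_N\le G_N$ on $[0,T]$ for all $N$ if $\Lambda$ is large. This is clear for $N\le8$.

Let $N\ge9$ and suppose that the claim holds for smaller indices. If it fails for $N$, let $t_*>0$ be the first time at which $E_N=G_N$. On $[0,t_*]$ we may replace every $E$ by $G$ on the right side of \eqref{EN}. We have $N^3G_{N-3}^2\le CG_N^2$. The term $i=1$ of the sum is $(N+1)LG_N$. For $2\le i\le(N+1)/2$,
\[
\binom{N+1}i(i-2)!\,(N-3-i)!\le C\frac{(N+1)!}{i^2N^4}\le C\frac{N\,(N-4)!}{i^2},
\]
and $m_{i-2}m_{N-3-i}\le m_{N-4}$. Hence
\[
\binom{N+1}iG_{i+2}G_{N+1-i}\le CLN\,i^{-2}G_N .
\]
The right side of \eqref{EN} is thus at most $CLNG_N^2$. Integrating, and taking the maximum over $a$ and $\alpha$,
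\[
E_N(t_*)^2\le\Bigl(\frac14+\frac{CLN}{2\Lambda(N-4)}\Bigr)G_N(t_*)^2 .
\]
This is a contradiction if $\Lambda$ is a sufficiently large multiple of $L$, independent of $N$. The claim, and the theorem, follow.
\end{proof}

\section{The aperture of the cone (Proof of Theorem \ref{aperture})}

\begin{proof}
Let $Y$ be the closed subspace of $L^2$ formed by the functions which vanish in $\Gamma_\kappa$. The space $Y_0:=C_c^\infty(\R^n\setminus\overline{\Gamma_\kappa})$ is dense in $Y$. Let $\mathcal B$ be the unit ball, and suppose that $u(1)$ is smooth whenever $u(0)\in Y$.

The sets $\{u(0)\in Y:\|u(1)\|_{H^3(\mathcal B)}\le m\}$, $m\in\mathbb N$, are closed by the continuity of the flow, and they cover $Y$. By Baire's theorem, one of them contains a neighborhood in $Y$ of some $f\in Y_0$. From now on $u$ is the Schwartz solution with datum $f$.

Let $\xi_0=(1,\sqrt3\,e)$, where $e$ is a unit vector of $\R^{n-1}$. Then
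\[
V:=\nabla\omega(\xi_0)=(6,2\sqrt3\,e)\notin\overline{\Gamma_\kappa}.
\]
Fix a real nonzero $\chi\in C_c^\infty(\mathcal B)$. For large $\lambda$, let $g$ solve $\partial_tg+\partial_x\Delta g=0$ with $g(1)=e^{i\lambda\xi_0\cdot z}\chi$. Writing $s=1-t\in[0,1]$, we have
\[
\widehat g(t,\xi)=e^{-is\omega(\xi)}\widehat\chi(\xi-\lambda\xi_0).
\]
The function $\nabla\omega(\xi)-\lambda^2V$ and its gradient are bounded by $C\lambda\langle\xi-\lambda\xi_0\rangle^2$. So, for $|\alpha|\le1$,
\[
\|\partial^\alpha g(t)\|_{L^\infty}\le C\lambda^{|\alpha|},\qquad
\|\langle z-s\lambda^2V\rangle^2\partial^\alpha g(t)\|_{L^2}\le C\lambda^{|\alpha|}(1+s\lambda)^2 .
\]
It follows that $\|g(0)\|_{L^2(\Gamma_\kappa)}\le C\lambda^{-2}$. Since $u$ is in the Schwartz class, it also follows that
\[
\int_0^1\|\partial_x(ug)\|_{L^2}\,dt\le C\lambda\int_0^1\Bigl(\frac{1+s\lambda}{1+s\lambda^2}\Bigr)^2ds\le\frac C\lambda .
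\]

Therefore $U:=u+\lambda^{-2}\operatorname{Re}g$ solves \eqref{ZK} up to an error of size $O(\lambda^{-3})$ in $L^1([0,1];L^2)$, and $\|\partial_xU\|_{L^\infty}\le C$. Moreover, there is $f_\lambda\in Y_0$ with $\|f_\lambda-U(0)\|_{L^2}\le C\lambda^{-4}$. If $u_\lambda$ is the solution with datum $f_\lambda$, the $L^2$ energy estimate for $u_\lambda-U$ gives
\[
\|u_\lambda(1)-U(1)\|_{L^2}\le C\lambda^{-3}.
\]
Hence
\[
\int\bigl(u_\lambda(1)-u(1)\bigr)e^{-i\lambda\xi_0\cdot z}\chi=\tfrac12\lambda^{-2}\|\chi\|_{L^2}^2+O(\lambda^{-3}).
\]
On the other hand, $f_\lambda\to f$ in $Y$, so $u_\lambda(1)-u(1)$ is bounded in $H^3(\mathcal B)$ for large $\lambda$. Three integrations by parts show that the same integral is $O(\lambda^{-3})$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the Denjoy-Carleman theorem in the following form \cite[Section 1.3]{H}. Let $M$ be logarithmically convex. If $\sum M_k/M_{k+1}=\infty$, then a function of class $M$ on $\R$ which vanishes at one point together with all its derivatives is zero. If the series converges, then there is a nonzero compactly supported function of class $M$ on $\R$.

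\begin{proof}
(i) By Theorem \ref{smoothing}, $f:=u_1(T)-u_2(T)$ is of class $M$. The gradient of a smooth function vanishes almost everywhere on its zero set. By iteration, all the derivatives of $f$ vanish almost everywhere on $\{f=0\}$. Thus, under either hypothesis, $f$ vanishes to infinite order at some point $z_0$.

The restriction of $f$ to any line through $z_0$ is of class $M$, so it is zero by the Denjoy-Carleman theorem. Hence $u_1(T)=u_2(T)$. Since the flow is a group, $u_1\equiv u_2$.

(ii) Let $\varphi$ be a real, nonzero, compactly supported function of class $M$ on $\R$. Since $M_jM_k\le M_{j+k}$, the product $\varphi(z_1)\cdots\varphi(z_n)$ is of class $M$ in $\R^n$. Let $u$ be the solution which takes this value at time $T$. By Theorem \ref{decay}, $u(0)$ has $M$-decay in $\R^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The half-space $\{x>R\}$ contains a translate of $\Gamma_\kappa$. Any translate of $\Gamma_\kappa$ contains all but a bounded part of $\Gamma_{\kappa'}$ when $\kappa<\kappa'<\sqrt3$. So $u(0)$ has $M$-decay in $\Gamma_{\kappa'}$ with $M_k=k!$. The assertions for $t>0$ follow from Theorem \ref{smoothing} and from Theorem \ref{main}(i) with $u_2=0$. If $u(0)$ has compact support, they apply also to the solution $u(-t,-z)$.
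\end{proof}

\end{document}
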